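\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Addition-deletion of a line for free curves]
{An elementary proof of the addition-deletion theorem for a free curve and a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of A. Dimca says that a reduced plane curve which differs from a free curve by one line is free or plus-one generated, and it determines the exponents of this curve. We give a short proof of the complete statement. Deletion and addition both come down to finding the syzygy of two binary forms, and the degree of this syzygy is read off from a Hilbert function. The proof uses no sheaf cohomology and no criterion for freeness or plus-one generation, and it produces the generators explicitly.
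\end{abstract}

\maketitle

\section{Introduction}

Let $C:f=0$ be a reduced curve of degree $d$ in the complex projective plane $\PP^2$, with $f\in S=\C[x,y,z]$. The derivations of $S$ are graded by the degree of their coefficients, and those which kill $f$ form the module of Jacobian syzygies
$$D_0(f)=\{\theta\in S\partial_x\oplus S\partial_y\oplus S\partial_z \ : \ \theta(f)=0\}.$$
The degrees $d_1\leq\ldots\leq d_m$ of a minimal system of homogeneous generators of $D_0(f)$ are the {\it exponents} of $C$. We allow $d_1=0$, so concurrent lines need no separate treatment. One says that $C$ is {\it free} if $D_0(f)$ is a free module, necessarily of rank two, and that $C$ is {\it plus-one generated} if $m=3$ and $d_1+d_2=d$. The second notion was introduced for arrangements by T. Abe \cite{Abe} and carried over to curves in \cite{DS}.

Throughout this note, $L$ is a line not contained in $C$, and $C'=C\cup L$. The following result is due to Abe for line arrangements \cite[Theorem 1.11]{Abe} and to A. Dimca in general \cite[Theorems 1.1 and 1.2]{D}.

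\begin{thm}
\label{thm0}
If one of the curves $C$ and $C'$ is free, then the other one is free or plus-one generated.
\end{thm}

Dimca has also determined the exponents of the second curve. Write $\mu$ and $\tau$ for the Milnor and Tjurina numbers, and set $r=|C\cap L|$ and
$$\ep=\sum_{q\in C\cap L}\Big(\big(\mu(C',q)-\tau(C',q)\big)-\big(\mu(C,q)-\tau(C,q)\big)\Big).$$
We denote the exponents of $C$ by $d_j$ and those of $C'$ by $d_j'$. The next two statements are \cite[Theorems 1.3 and 1.4]{D}. Together they contain Theorem \ref{thm0}.

\begin{thm}
\label{thmDel}
If $C'$ is free, then one of the following holds.
\begin{enumerate}
\item $d_1'<d_2'$, the curve $C$ is free with $(d_1,d_2)=(d_1',d_2'-1)$, and $r+\ep=d_1+1$.
\item $C$ is free with $(d_1,d_2)=(d_1'-1,d_2')$, and $r+\ep=d_2+1$.
\item $C$ is plus-one generated with $(d_1,d_2)=(d_1',d_2')$, and $r+\ep=d-d_3$.
\end{enumerate}
Each case occurs, and $C$ is free exactly when $r+\ep\geq d_1+1$.
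\end{thm}

\begin{thm}
\label{thmAdd}
If $C$ is free, then one of the following holds.
\begin{enumerate}
\item $C'$ is free with $(d_1',d_2')=(d_1,d_2+1)$, and $r+\ep=d_1+1$.
\item $d_1<d_2$, the curve $C'$ is free with $(d_1',d_2')=(d_1+1,d_2)$, and $r+\ep=d_2+1$.
\item $C'$ is plus-one generated with $(d_1',d_2')=(d_1+1,d_2+1)$, and $r+\ep=d_3'+1$.
\end{enumerate}
Each case occurs, and $C'$ is free exactly when $r+\ep\leq d_2+1$.
\end{thm}

In this note we deduce both theorems from one computation. Up to a shift, {\it each of the two modules of Jacobian syzygies is the kernel of a map from the other one to the coordinate ring $\C[x,y]$ of $L$} (Lemma \ref{lemK}). When the source is free, such a map is a pair of binary forms, and its kernel can be written down after removing their greatest common divisor (Lemma \ref{lemA}). This gives the three cases of either theorem. One degree remains unknown, and a dimension count expresses it in terms of $r+\ep$ (Lemma \ref{lemH}).

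\medskip

The proof in \cite{D} starts by extending an exact sequence of sheaves of H. Schenck, H. Terao and M. Yoshinaga \cite{STY}. It then excludes the unwanted cases one at a time, using the self-duality and the unimodality of the Jacobian module, the bounds on $d_1$ from \cite{DIS}, and the characterization of free and plus-one generated curves by the value of $d_1+d_2$ \cite[Theorem 2.3]{DS}. A. M\u acinic and P. Pokora \cite{MP} obtain the exponents in Theorem \ref{thmDel}, as well as converse statements, from Theorem \ref{thm0} and the Chern classes of the same sequence. If the characterization in \cite{DS} is granted, there are quick ways to the qualitative statement, see \cite[Theorem 1.4]{ADP} for addition and the Saito type criterion in \cite[Theorem 3.2]{Ma}, but these do not give the third exponent or the value of $r+\ep$. None of the results just listed is used below. Apart from B\'ezout's theorem, we need only two textbook formulas, \eqref{eqH} and \eqref{eqMu}, and both are justified in the text.

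The closest earlier argument is Abe's proof of \cite[Theorem 1.9]{Abe}, on adding a hyperplane to a free arrangement. The greatest common divisor computation in Lemma \ref{lemA} is his, and he too finds the last degree by computing a numerical invariant in two ways. He handles deletion by another method, based on Ziegler restrictions. The two maps in Lemma \ref{lemK} also come from arrangement theory: the first goes back to Terao \cite{Te}, and the second is the Euler restriction, considered for curves in \cite[Section 2]{MP}, taken modulo the Euler derivation. For their sheaf versions, see \cite[Section 2]{MV} and \cite[Section 6]{Po}. Our contribution is to observe that the second map makes deletion an instance of the computation for addition, and that the image of neither map has to be known. This is why the singularities of $C$ cause no difficulty.

\section{Some preliminaries}

Choose coordinates such that $L:z=0$, so that $C':zf=0$ and $z$ does not divide $f$. We regard $R=\C[x,y]$ both as a subring of $S$ and as the $S$-module $S/(z)$, and we write $\bar h=h(x,y,0)$ for $h\in S$.

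Let $D(f)$ be the module of derivations $\theta$ with $\theta(f)\in(f)$, and let $E=x\partial_x+y\partial_y+z\partial_z$. Since $E(f)=d\cdot f$, we have $D(f)=SE\oplus D_0(f)$, and likewise for $zf$. We may therefore work with the torsion free graded modules
$$M=D(f)/SE\simeq D_0(f) \quad\text{and}\quad M'=D(zf)/SE\simeq D_0(zf).$$
As $\theta(zf)=z\theta(f)+f\theta(z)$ and $z,f$ are coprime, we have
\begin{equation}
\label{eqD}
D(zf)=\{\theta\in D(f) \ : \ \theta(z)\in(z)\}.
\end{equation}
In particular $zM\subset M'\subset M$.

\begin{lem}
\label{lemK}
The formulas
$$u(\theta)=\overline{\theta(z)} \quad\text{and}\quad v(\theta)=x\,\overline{\theta(y)}-y\,\overline{\theta(x)}$$
define non-zero homogeneous $S$-linear maps $u:M\to R$ and $v:M'\to R$, of degrees $0$ and $1$, with
$$\ker u=M' \quad\text{and}\quad \ker v=zM.$$
\end{lem}

\begin{proof}
Both expressions vanish on $E$, so the maps are well defined. They are non-zero because $f\partial_z\in D(f)$ and $f_x\partial_y-f_y\partial_x\in D(zf)$, and
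$$u(f\partial_z)=\bar f\neq0,\qquad v(f_x\partial_y-f_y\partial_x)=d\cdot\bar f\neq 0.$$
The equality $\ker u=M'$ is \eqref{eqD}, and clearly $zM\subset\ker v$.

Conversely, let $\theta\in D(zf)$ satisfy $v(\theta)=0$. Then $\overline{\theta(x)}=hx$ and $\overline{\theta(y)}=hy$ for some $h\in R$, while $\overline{\theta(z)}=0$. Hence $\theta-hE=z\eta$ for a derivation $\eta$. Now $f$ divides $z\eta(f)$, so it divides $\eta(f)$. Thus $\eta\in D(f)$, and the class of $\theta$ lies in $zM$.
\end{proof}

The next lemma describes the kernel of any such map when its source is free.

\begin{lem}
\label{lemA}
Let $F$ be a graded free $S$-module with a basis $e_1,e_2$ of degrees $a\leq b$, and let $K$ be the kernel of a non-zero homogeneous $S$-linear map $\phi:F\to R$, of any degree. Then there is an integer $c$ such that
$$\dim (K/zF)_k=k+1-c\quad\text{for all } k\geq c,$$
and one of the following holds.
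\begin{enumerate}
\item[(i)] $c=a$, and $K$ is free with a basis of degrees $(a,b+1)$.
\item[(ii)] $c=b>a$, and $K$ is free with a basis of degrees $(a+1,b)$.
\item[(iii)] $c>b$, and $K$ is minimally generated by three elements, of degrees $(a+1,b+1,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\phi(e_1)=g\be$ and $\phi(e_2)=-g\al$, where $g,\al,\be\in R$ are homogeneous, $g\neq0$, and $\al,\be$ are coprime. In particular, if one of $\al,\be$ is zero, the other is a non-zero constant. The element
$$w=\al e_1+\be e_2$$
is homogeneous, and we let $c$ be its degree. For $A,B\in R$, the element $Ae_1+Be_2$ lies in $K$ if and only if $A\be=B\al$, that is, if and only if it lies in $Rw$. Since $zF\subset K$, we get $K=zF\oplus Rw$ as graded vector spaces. This gives the dimension formula, and shows that $ze_1,ze_2,w$ generate $K$.

Suppose that $c\leq b$. If $\be=0$, then $\al$ is a non-zero constant, $c=a$, and $w,ze_2$ is a basis of $K$. If $\be\neq0$, then $\be$ has degree $c-b\leq0$, so it is a constant, $c=b$, and $ze_1,w$ is a basis of $K$. When $a=b$ the two outcomes give the same degrees. Hence (i) or (ii) holds.

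Suppose that $c>b$, so that $\al,\be\in(x,y)$. In a relation $A\,ze_1+B\,ze_2+Hw=0$ over $S$, reduction modulo $z$ shows that $z$ divides $H$, and then $(A,B,H)$ is a multiple of $(-\al,-\be,z)$. All its entries lie in $(x,y,z)$, so no generator is redundant and (iii) holds.
\end{proof}

It remains to count dimensions. The ideal $J_f=(f_x,f_y,f_z)$ defines a finite subscheme of $\PP^2$ whose local rings are, by Euler's formula, the Tjurina algebras of the singularities of $C$. So in large degrees $S/J_f$ has dimension $\tau(C)=\sum_q\tau(C,q)$. As $D_0(f)_k$ is the kernel of the surjection $S_k^3\to(J_f)_{k+d-1}$, we get
\begin{equation}
\label{eqH}
\dim M_k=3\dim S_k-\dim S_{k+d-1}+\tau(C)\quad\text{for } k\gg0.
\end{equation}
Since $\dim S_k-\dim S_{k-1}=k+1$, it follows that
\begin{equation}
\label{eqH2}
\dim(M/zM)_k=\dim M_k-\dim M_{k-1}=2k+3-d\quad\text{for } k\gg0.
\end{equation}
If $C$ is free, the left hand side is $(k+1-d_1)+(k+1-d_2)$, and we recover the familiar equality $d_1+d_2=d-1$. In the same way, $d_1'+d_2'=d$ if $C'$ is free.

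We also use the classical formula for the Milnor number of a union of two curve germs, see \cite[Theorem 6.5.1]{W} or Remark \ref{rkMu} below. At a point $q\in C\cap L$ with intersection multiplicity $(C,L)_q$, it reads
\begin{equation}
\label{eqMu}
\mu(C',q)=\mu(C,q)+2(C,L)_q-1.
\end{equation}

\begin{lem}
\label{lemH}
Set $n=r+\ep$. For $k\gg0$ one has
$$\dim(M/M')_k=k+1-(d-n)\quad\text{and}\quad\dim(M'/zM)_k=k+1-(n-1).$$
\end{lem}

\begin{proof}
The curves $C$ and $C'$ have the same singularities outside $C\cap L$. Summing \eqref{eqMu} over $C\cap L$, and using B\'ezout's theorem and the definition of $\ep$, we find $\tau(C')-\tau(C)=2d-n$. Hence \eqref{eqH}, applied to $C$ and to $C'$, gives
$$\dim M_k-\dim M'_k=(k+d+1)-(2d-n).$$
This is the first formula. Subtracting it from \eqref{eqH2} gives the second.
\end{proof}

\begin{rk}
\label{rkMu}
For completeness, here is the standard polar curve argument for \eqref{eqMu}. Let $g(t,z)=0$ be a local equation of $C$ in coordinates centered at $q$, and denote local intersection numbers by brackets. With $m=[z,g]=(C,L)_q$, we have
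$$\mu(C',q)=[zg_t,\,g+zg_z]=m+[g_t,\,g+zg_z].$$
On a parametrized branch of $g_t=0$ through $q$, the functions $z$ and $g_z$ have finite orders $i\geq1$ and $j\geq0$, since $[g_t,z]=m-1$ and $[g_t,g_z]=\mu(C,q)$ are finite. Along this branch $dg=g_z\,dz$, so the leading term of $g$ is $i/(i+j)$ times that of $zg_z$. Thus $g+zg_z$ and $zg_z$ have the same order on every branch, and $[g_t,g+zg_z]=[g_t,zg_z]=m-1+\mu(C,q)$.
\end{rk}

\section{The proofs of the main results}

We keep the notation $n=r+\ep$. The occurrence of all six cases is checked in Example \ref{ex1}.

\subsection{Proof of Theorem \ref{thmDel}}

Apply Lemma \ref{lemA} to $F=M'$ and $\phi=v$, so that $(a,b)=(d_1',d_2')$ and $a+b=d$. By Lemma \ref{lemK} we have $K=zM\simeq M(-1)$, hence the exponents of $C$ are the degrees of the minimal generators of $K$, lowered by one. Moreover $K/zF\simeq(M/M')(-1)$, so Lemma \ref{lemH} gives $c=d-n+1$.

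In case (i), $C$ is free with exponents $(d_1'-1,d_2')$ and $n=d_2'+1$, which is (2). In case (ii), $d_1'<d_2'$, the curve $C$ is free with exponents $(d_1',d_2'-1)$ and $n=d_1'+1$, which is (1). In case (iii), $C$ has exponents $(d_1',d_2',d-n)$. The first two add up to $d$, so $C$ is plus-one generated and (3) holds.

Finally, $n\geq d_1+1$ in (1) and (2), whereas $n=d-d_3\leq d-d_2=d_1$ in (3). \qed

\subsection{Proof of Theorem \ref{thmAdd}}

Apply Lemma \ref{lemA} to $F=M$ and $\phi=u$, so that $(a,b)=(d_1,d_2)$. Then $K=M'$ by Lemma \ref{lemK}, and $c=n-1$ by Lemma \ref{lemH}. The cases (i), (ii), (iii) are now exactly the cases (1), (2), (3). In the last one $C'$ is plus-one generated, because $(d_1+1)+(d_2+1)=d+1=\deg C'$. In particular $C'$ is free if and only if $c\leq b$, that is $n\leq d_2+1$. \qed

\section{Examples}

\begin{ex}
\label{ex1}
The singularities of a line arrangement are homogeneous, so $\mu=\tau$ at each of them and $\ep=0$. The triangle $T_3:xyz=0$ is free with exponents $(1,1)$, a basis modulo $E$ being $x\partial_x,\,y\partial_y$. In each step below, the value of $r$ decides which case applies.

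(i) The line $x=z$ meets $T_3$ in $2$ points. Hence $T_4:xyz(x-z)=0$ is free with exponents $(1,2)$, and this pair of curves realizes case (1) of both theorems.

(ii) The line $y=z$ meets $T_4$ in $3$ points. Hence $T_5:xyz(x-z)(y-z)=0$ is free with exponents $(2,2)$, and this pair realizes case (2) of both theorems.

(iii) The line $x+y+z=0$ meets $T_3$ in $3$ points. Their union has exponents $(2,2,2)$ and realizes case (3) of Theorem \ref{thmAdd}.

(iv) The line $z=0$ meets the other four lines of $T_5$ in $2$ points. Its deletion leaves a curve with exponents $(2,2,2)$ and realizes case (3) of Theorem \ref{thmDel}.
\end{ex}

\begin{ex}
\label{ex2}
The proof also gives the generators. In case (3), let $\theta_1,\theta_2$ be a homogeneous basis for the free curve and let $w=\al\theta_1+\be\theta_2$ be as in Lemma \ref{lemA}. The minimal generators for the other curve are $z\theta_1,z\theta_2,w$ after addition, and $\theta_1,\theta_2,w/z$ after deletion, the division being made modulo $E$.

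For instance, in Example \ref{ex1} (iv) take $\theta_1=x(x-z)\partial_x$ and $\theta_2=y(y-z)\partial_y$. Then $v(\theta_1)=-x^2y$ and $v(\theta_2)=xy^2$, so
$$w=y\theta_1+x\theta_2=xyE-xyz(\partial_x+\partial_y+\partial_z).$$
The third generator for the curve $xy(x-z)(y-z)=0$ is therefore $xy(\partial_x+\partial_y+\partial_z)$.
\end{ex}

\end{document}
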